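\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[The defocusing cubic NLW under a bound below scaling]{The defocusing energy-supercritical cubic nonlinear wave equation under an a priori bound below scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing cubic wave equation in dimensions $d\geq5$, without symmetry. We show that global existence and scattering follow from an a priori bound in a space which is larger than the critical Sobolev space by half a logarithmic derivative. The exponent $1/2$ is optimal in dimension nine. We also obtain an explicit bound for the scattering norm and growth rates for the critical norm of solutions which do not scatter. The proof combines a Morawetz estimate on null hyperplanes with an induction on frequency.
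\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{align*}
(NLW)\quad\left\lbrace\begin{array}{rl}u_{tt}-\Delta u+u^3&=0,\\
(u(0),u_t(0))&=(u_0,u_1)\in\HH:=\dot H_x^{s_c}(\R^d)\times\dot H_x^{s_c-1}(\R^d),
\end{array}\right.
\end{align*}
where $u$ is real-valued, $d\geq5$ and $s_c=\frac{d-2}2$. We write $\vec u=(u,u_t)$. The scaling $u\mapsto\lambda u(\lambda t,\lambda x)$ preserves both the equation and the norm of the {\it critical space} $\HH$. It multiplies the conserved {\it energy}
\[
E(\vec u)=\int_{\R^d}\frac12|\nabla u|^2+\frac12u_t^2+\frac14u^4\,dx
\]
by $\lambda^{4-d}$, so the problem is {\it energy-supercritical}.

\begin{definition}
A solution on an interval $I$ is a function $u$ which obeys the Duhamel formula and satisfies $\vec u\in C(J;\HH)$ and $u\in L^{d+1}_{t,x}(J\times\R^d)$ for all compact $J\subset I$. Its maximal interval of existence is denoted by $(T_-,T_+)$. It scatters forward in time if $T_+=\infty$ and $\|\vec u(t)-\vec f(t)\|_\HH\to0$ as $t\to\infty$ for some free wave $f$.
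\end{definition}

Bulut \cite{Brad} proved that a radial solution in dimension five which stays bounded in $\HH$ is global and scatters. She obtained the same conclusion without symmetry for $d\geq6$ in \cite{B6} and for $d=5$ in \cite{B5}. These proofs use concentration compactness, so they require a scale-invariant hypothesis and give no explicit bound. Our main result replaces that hypothesis by one which lies strictly below scaling.

\begin{theorem}\label{thm_main}
Let $d\geq5$, and let $u$ be a maximal solution to (NLW) such that
\begin{equation}\label{hyp}
\sup_{0\leq t<T_+}\big\|[\log(e+|\nabla|)]^{-1/2}\,\vec u(t)\big\|_{\HH}<\infty.
\end{equation}
Then $T_+=\infty$, $u\in L^{d+1}_{t,x}([0,\infty)\times\R^d)$, and $u$ scatters forward in time.
\end{theorem}

The same holds for negative times. Using the discretely self-similar profile constructed by Cadiot, Ionescu and Palasek \cite{CIP}, we show that the exponent in \eqref{hyp} cannot be increased.

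\begin{theorem}\label{thm_sharp}
For $d=9$ there is a solution with smooth compactly supported data and $T_+=1$ such that
\[
\sup_{0\leq t<1}\big\|[\log(e+|\nabla|)]^{-\alpha}\,\vec u(t)\big\|_{\HH}<\infty\quad\text{for every }\alpha>\tfrac12,
\]
and $\|\vec u(t)\|_\HH=O(|\log(1-t)|^{1/2})$ as $t\to1$.
\end{theorem}

The proof of Theorem \ref{thm_main} also gives the following quantitative statements.

\begin{theorem}\label{thm_quant}
Let $d\geq5$. There are $C,c,\delta>0$, depending only on $d$, such that every maximal solution $u$ has the following properties.
\begin{enumerate}
\item[(i)] If $A\geq2$ and $\|\vec u(t)\|_\HH\leq A$ on an interval $I$, then
\[
\|u\|_{L^{d+1}_{t,x}(I\times\R^d)}\leq\exp(CA^2\log A).
\]
\item[(ii)] Put $A(t)=2+\sup_{0\leq s\leq t}\|\vec u(s)\|_\HH$. If $T_+<\infty$, then for all $t$ close to $T_+$,
\[
\|\vec u(t)\|_\HH^2\,\log A(t)\geq c\,|\log(T_+-t)|,\qquad
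A(t)\geq c\Big(\frac{|\log(T_+-t)|}{\log|\log(T_+-t)|}\Big)^{1/2}.
\]
\item[(iii)] There are $R_u,c_u>0$, depending on the data, such that if
\[
\sup_{0\leq t\leq R}\|\langle\nabla\rangle^{-\delta}\vec u(t)\|_\HH\leq c_uR^\delta
\]
for a single $R\in[R_u,T_+)$, then the conclusions of Theorem \ref{thm_main} hold.
\end{enumerate}
\end{theorem}

Part (i) makes the constant in \cite[Theorem 1.2]{Brad} explicit. By Theorem \ref{thm_sharp}, the rate in (ii) is optimal for $d=9$ up to the double logarithm. Part (iii) gains a power: a global solution which does not scatter satisfies $A(t)\gtrsim_u t^\delta$.

We do not settle whether every solution in dimension five is global. That statement is false for $d\geq9$ by \cite{CIP}. No blow-up is known for $d=5$, and we make no claim of optimality there.

The conditional theory for supercritical wave equations began with Kenig and Merle \cite{KM} and Killip and Visan \cite{KV3,KVrad}. Dodson and Lawrie \cite{DL} treated the radial focusing cubic equation for $d=5$. For radial solutions in three dimensions, Duyckaerts and Roy \cite{DR} and Duyckaerts and Yang \cite{DY} showed that a critical bound along a sequence of times suffices. For a radial Schr\"odinger equation, Bulut \cite{BNLS} proved exponential bounds, together with a criterion below scaling in which the gain depends on the size of the solution. Blow-up for defocusing wave equations with large powers in dimensions $d\geq4$ is due to Shao, Wei and Zhang \cite{SWZ}.

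We now describe the proof. Under \eqref{hyp}, the pigeonhole principle provides a long range of frequencies on which $\vec u(t)$ is small. Cutting the solution inside this range gives $u=v+w$, where $v$ is a perturbative solution and $w$ has small energy. A Morawetz estimate controls $w$ in space-time, with a constant which does not depend on the size of $u$. This independence is what leads to the exponent $1/2$.

The space-time bound shows that, at most times, the waves emitted by the nonlinearity have dispersed up to some high frequency. At such a time we may cut the solution again, at a higher frequency. Each repetition discards a small set of times, and some time survives all of them. From that time on, the small data theory applies.

Several ingredients adapt known ideas. Frequency localized Morawetz estimates were used for (NLW) in \cite{Brad}. The computation in Section \ref{sec_im} is the interaction Morawetz argument of \cite{CKSTT,TVZ}, carried over by the classical analogy between the wave equation in null coordinates and the Schr\"odinger equation. A different interaction functional for waves appears in \cite{Dodson}. The splitting $u=v+w$ follows the Fourier truncation method \cite{Bourgain,KPV} and Struwe's relative energy argument \cite{Struwe}. Separating the recent from the distant past in the Duhamel formula, and discarding intervals on which a free wave is large, are devices of Tao \cite{Tao}. Summation over scales gives a logarithmic lower bound for a critical norm in Merle and Rapha\"el \cite{MR}.

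The rest of the paper is arranged as follows. Section \ref{sec_prelim} contains notation and the small data theory. The Morawetz estimate is proved in Section \ref{sec_im} and localized in frequency in Section \ref{sec_mor}. Section \ref{sec_str} carries out the induction on frequency. Sections \ref{sec_fin} and \ref{sec_inf} treat blow-up in finite and infinite time, proving Theorems \ref{thm_main} and \ref{thm_quant}. Theorem \ref{thm_sharp} is proved in Section \ref{sec_sharp}, the only place where \cite{CIP} is used.

\section{Preliminaries}\label{sec_prelim}

Implicit constants depend only on $d$ unless indicated otherwise. We write $\partial=\nabla_{t,x}$, $\Box=\partial_t^2-\Delta$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The letters $K,L,M,N,\Lambda$ denote elements of $2^{\mathbb Z}$.

Let $P_{\leq N}$ have symbol $\phi(\xi/N)$, where $\phi$ is a radial bump function equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq\frac{11}{10}$. Put $P_N=P_{\leq N}-P_{\leq N/2}$ and $P_{>N}=1-P_{\leq N}$, and write $u_N=P_Nu$, and so on. Telescoping gives
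\begin{equation}\label{tele}
P_N(u^3)=\sum_{M\geq N/8}P_N\big[u_M(u_{\leq M}^2+u_{\leq M}u_{\leq M/2}+u_{\leq M/2}^2)\big].
\end{equation}

We take for granted the standard local theory (see \cite{B6,B5}). Solutions exist locally and are unique. On compact subintervals of $(T_-,T_+)$ they depend continuously on the data in $\HH$. If the $L^{d+1}_{t,x}$ norm on $[0,T_+)$ is finite, then $T_+=\infty$ and the solution scatters. Regularity and decay persist, so Schwartz data give solutions in $C^\infty_t\mathcal S_x$. We call these {\it Schwartz solutions}.

We use the scale-invariant quantities
\[
c_N(u,t)=N^{s_c-1}\|\partial u_N(t)\|_{L^2_x},\qquad
\|u\|_{N,q,r;J}=N^{\frac1q+\frac dr-2}\|\partial u_N\|_{L^q_tL^r_x(J\times\R^d)}.
\]
Thus $\|\vec u(t)\|_\HH^2\sim\sum_Nc_N(u,t)^2$. For a free wave $f$, the number $c_N(f)=c_N(f,t)$ does not depend on $t$. We set
\begin{align*}
W_N(u;J)&=\|u\|_{N,2,2d;J}+\|u\|_{N,3,\frac{2d}{d-2};J}+\|u\|_{N,4,3;J},\\
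Z_N(u;J)&=\|u\|_{N,2,\infty;J}.
\end{align*}
By Bernstein's inequality, $Z_N\lesssim W_N$.

A pair $(q,r)$ is {\it admissible} if $q\geq2$, $2\leq r<\infty$ and $\frac1q\leq\frac{d-1}2(\frac12-\frac1r)$. For such pairs and $t_1\in J$, the Strichartz estimates \cite{KT} read
\begin{equation}\label{str}
\|u\|_{N,q,r;J}\lesssim S_N(u):=c_N(u,t_1)+N^{s_c-1}\|P_N\Box u\|_{L^1_tL^2_x(J\times\R^d)}.
\end{equation}
The three pairs in $W_N$ satisfy the last condition for admissibility strictly. Hence there is $\theta=\theta(d)\in(0,1)$ such that free waves obey
\begin{align}
W_N(f;J)&\lesssim c_N(f)^{1-\theta}Z_N(f;J)^\theta,\label{interp}\\
W_N(f;J)&\lesssim\min\{1,(N|J|)^{1/4}\}\,c_N(f).\label{short}
\end{align}
The first bound is interpolation between $(2,\infty)$ and a nearby admissible pair. The second follows from \eqref{str} and the inequalities of H\"older and Bernstein.

\begin{remark}\label{rem_div}
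For each of the three pairs, $\sum_N\|f\|_{N,q,r;J}^q$ is the integral over $J$ of a function whose integral over $\R$ is $O(\|\vec f\|_\HH^q)$. Therefore $\sup_NW_N(f;J)\to0$ as $|J|\to0$ or $\inf J\to\infty$. Moreover, $\R$ can be divided into $O_\eps(1+\|\vec f\|_\HH^4)$ intervals on which $\sup_NW_N(f;J)\leq\eps$.
\end{remark}

By stationary phase, the kernel of $e^{\pm it|\nabla|}$, smoothly localized to $|\xi|\sim N$, is
\begin{equation}\label{kernel}
O\big(N^d\langle N|(t,x)|\rangle^{-(d-1)/2}\big).
\end{equation}
Interpolating with Bernstein's inequality, we have
\begin{equation}\label{disp}
\|e^{\pm it|\nabla|}g_N\|_{L^\infty_x}\lesssim N^{d/p}\langle Nt\rangle^{-(d-1)(\frac1p-\frac12)}\|g_N\|_{L^p_x},\qquad1\leq p\leq2.
\end{equation}

For functions on $\R^{1+d}$, define
\[
\|m\|_\MM^2=\iint\frac{|m(X)|\,|m(Y)|}{|X-Y|^2}\,dX\,dY.
\]
The kernel is a superposition of Gaussians, so it is positive definite. Hence $\|\cdot\|_\MM$ is a norm. It is translation invariant and increases with $|m|$.

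\begin{lemma}\label{lem_M}
With $S_N(u)$ as in \eqref{str}, we have
\[
\int_J\int_{\R^d}|m|\,|\partial u_N|\,dx\,dt\lesssim N\,S_N(u)\,\|m\|_\MM.
\]
\end{lemma}

\begin{proof}
Since $d\geq5$, the quantity \eqref{kernel} is $O(N^{2s_c}|(t,x)|^{-2})$. The $TT^*$ argument therefore gives $|\iint m\,e^{\pm it|\nabla|}g_N|\lesssim N^{s_c}\|g_N\|_{L^2}\|m\|_\MM$. The right side depends only on $|m|$, so the absolute value may be moved inside the integral. The claim now follows from the Duhamel formula.
\end{proof}

\begin{lemma}[Small data theory]\label{lem_small}
There is $\eps_1>0$ with the following property. Let $f$ be a free wave with data in $\HH$, let $J\ni t_1$ be a closed, possibly unbounded interval, and suppose that $\eta:=\sup_NW_N(f;J)\leq\eps_1$. Then the solution $v$ with $\vec v(t_1)=\vec f(t_1)$ exists on $J$, and on this interval
\begin{gather*}
\|v\|_{L^{d+1}_{t,x}}\lesssim\|\vec f\|_\HH,\qquad \sup_NN^{s_c-1}\|P_N(v^3)\|_{L^1_tL^2_x}\lesssim\eta^3,\\
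\sum_NW_N(v)^2\lesssim\sum_NW_N(f)^2,\qquad\sup_NN^dW_N(v)\lesssim\sup_NN^dW_N(f).
\end{gather*}
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|v_{\leq M}\|_{L^3_tL^{2d}_x}\lesssim M^{1/6}\sup_KW_K(v)$. Placing $v_M$ in $L^3_tL^{2d/(d-2)}_x$ in \eqref{tele}, we get
\[
N^{s_c-1}\|P_N(v^3)\|_{L^1_tL^2_x}\lesssim\Big(\sup_KW_K(v)\Big)^2\sum_{M\geq N/8}\Big(\frac NM\Big)^{s_c-1}W_M(v).
\]
The last sum defines a bounded operator on $\ell^\infty$, on $\ell^2$, and on $\ell^\infty$ with weight $N^d$. By \eqref{str}, if $\eps_1$ is small, the sequence $(W_N)$ of each Picard iterate is at most twice that of $f$ in each of these norms. The same estimate for a product of three different functions shows that the iterates converge in the norm $\sup_NW_N$. The limit satisfies $\sum_NS_N(v)^2\lesssim\|\vec f\|_\HH^2$. By \eqref{str} and the Littlewood--Paley inequality, it is a solution with the stated bounds.
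\end{proof}

\section{Interaction Morawetz estimate}\label{sec_im}

In this section we estimate the difference of two solutions. We measure it by
\[
[w]_J=\sup_{t\in J}\|\partial w(t)\|_{L^2_x}^2+\sup_KK^{(5-d)/2}\|w_K\|_{L^4_{t,x}(J\times\R^d)}^2,
\]
a quantity which scales like the energy.

\begin{proposition}\label{prop_im}
Let $u,v$ be Schwartz solutions on a compact interval $J\ni t_1$. Put $w=u-v$ and
\[
\EE=E(\vec w(t_1))+\|wv^2\|_{L^1_tL^2_x(J\times\R^d)}^2+\int_J\int_{\R^d}|w|^3|\partial v|\,dx\,dt.
\]
Then $[w]_J\lesssim\EE$, and $\|1_J\,|w_{>K}|^3\|_\MM\lesssim K^{-1}\EE$ for all $K$.
\end{proposition}

\begin{proof}
{\it Step 1: the energy.} Let $\psi\in C_c^\infty(\R)$ equal $1$ near $0$, and set
\[
G(a,b)=\tfrac14a^4+a^3b\,\psi(C_0b/a),\qquad G(0,b)=0.
\]
This function is homogeneous of degree four and smooth away from the origin. For a large absolute constant $C_0$,
\[
G\sim a^4,\qquad aG_a-2G\geq\tfrac14a^4,\qquad|G_a|+|G_b|\lesssim|a|^3.
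\]
Also $G_a=a^3+3a^2b$ unless $|a|\lesssim|b|$. Since $\Box w+w^3+3w^2v+3wv^2=0$, it follows that
\[
\Box w+G_a(w,v)=F,\qquad|F|\lesssim|w|v^2.
\]
The time derivative of $\int\frac12|\partial w|^2+G(w,v)\,dx$ is $\int w_tF+G_b(w,v)v_t\,dx$. Hence $\sup_JE(\vec w)\lesssim\EE$. In particular we may assume that $\EE>0$.

{\it Step 2: extension to all times.} Take $\chi\in C_c^\infty(\operatorname{int}J)$ with $0\leq\chi\leq1$ and $\int|\chi'|\leq2$. Let $\tilde w$ solve $\Box\tilde w=\chi\Box w$ on $\R\times\R^d$, with the same data as $w$ at $t_1$. As $\chi\to1_J$ almost everywhere, $\tilde w\to w$ in $C^1(J;H^k)$ for every $k$, and
\[
\Box\tilde w+\chi G_a(\tilde w,v)=\chi\big[F+G_a(\tilde w,v)-G_a(w,v)\big].
\]
Fix $\chi$ close to $1_J$. Outside $J$ the function $\tilde w$ is a free wave, so for all $t$ we have $\|\partial\tilde w(t)\|_2\lesssim\EE^{1/2}$ and $\|\tilde w(t)\|_2\lesssim C_w+|t|\EE^{1/2}$. Multiply $\tilde w$ by $\psi(t/T)$ with $T$ large. This adds the forcing term $2T^{-1}\psi'\tilde w_t+T^{-2}\psi''\tilde w$, whose $L^1_tL^2_x$ norm is $O(\EE^{1/2})$.

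By Fatou's lemma, it is therefore enough to treat $w\in\mathcal S(\R^{1+d})$ satisfying
\[
\Box w+H_a(t,x,w)=F,\qquad H(t,x,a)=\chi(t)G(a,v(t,x)),
\]
with a new $F$, where
\begin{equation}\label{errs}
\|\partial w\|_{L^\infty_tL^2_x}^2+\|F\|_{L^1_tL^2_x}^2+\iint|(\nabla_{t,x}H)(t,x,w)|\,dx\,dt\lesssim\EE.
\end{equation}
Below, subscripts on $H$ denote partial derivatives of $H(t,x,a)$, evaluated at $a=w$.

{\it Step 3: conservation laws on null hyperplanes.} Write $x=(x_1,y)$ with $y\in\R^{d-1}$, and let $t=s+\sigma$, $x_1=s-\sigma$. The equation becomes
\[
w_{s\sigma}=\Delta_yw-H_a+F.
\]
With $Q=|\nabla_yw|^2+2H\geq0$, multiplication by $4w_t=2(w_s+w_\sigma)$ gives
\[
\partial_s(w_\sigma^2+Q)+\partial_\sigma(w_s^2+Q)-4\dv_y(w_t\nabla_yw)=4w_tF+4H_t.
\]
Integrating over a half-space and using \eqref{errs}, we obtain the flux bound
\begin{equation}\label{flux}
\sup_s\iint w_\sigma^2+|\nabla_yw|^2\,d\sigma\,dy\lesssim\EE.
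\end{equation}

Let the indices $k,l$ refer to the variables $y$, with summation over repeated indices. Define functions of $(s,y)$ by
\begin{gather*}
\rho=\int w_\sigma^2\,d\sigma,\qquad j_k=\int w_\sigma w_k\,d\sigma,\qquad\pi_{kl}=\int w_kw_l\,d\sigma,\\
\mu=\int w^2\,d\sigma,\qquad\Pi=\int(wH_a-2H)\,d\sigma\geq\frac14\int\chi w^4\,d\sigma.
\end{gather*}
We have $\partial_s\rho=2\int w_\sigma w_{s\sigma}\,d\sigma$. An integration by parts in $\sigma$ gives
\[
\partial_sj_k=\int2w_{s\sigma}w_k-\partial_k(ww_{s\sigma})\,d\sigma.
\]
Inserting the equation, we find
\begin{align*}
\partial_s\rho&=2\partial_kj_k+e_0,\\
\partial_sj_k&=2\partial_l\pi_{kl}-\tfrac12\partial_k\Delta_y\mu+\partial_k\Pi+e_k-\partial_k\tilde e,
\end{align*}
where
\[
e_0=2\int(H_\sigma+Fw_\sigma)\,d\sigma,\qquad e_k=2\int(H_k+Fw_k)\,d\sigma,\qquad\tilde e=\int wF\,d\sigma.
\]

{\it Step 4: the interaction functional.} Let $\Phi(y)=|y|$. In this step $\Phi$ and its derivatives are evaluated at $y-y'$. Set
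\[
\mathcal I(s)=-\iint\rho(s,y')\,\Phi_k\,j_k(s,y)\,dy\,dy'.
\]
Then $\mathcal I(s)\to0$ as $s\to\pm\infty$, and
\begin{align*}
\mathcal I'(s)&=2\iint\Phi_{kl}\big[\rho(y')\pi_{kl}(y)-j_l(y')j_k(y)\big]\,dy\,dy'\\
&\quad+\iint\rho(y')\big[-\tfrac12\Delta^2\Phi\,\mu(y)+\Delta\Phi\,\Pi(y)\big]\,dy\,dy'\\
&\quad-\iint\big[e_0(y')\Phi_kj_k(y)+\rho(y')\Phi_ke_k(y)+\rho(y')\Delta\Phi\,\tilde e(y)\big]\,dy\,dy'.
\end{align*}
After symmetrizing in $y$ and $y'$, the first line is the integral of $\Phi_{kl}\Theta_k\Theta_l$ over $\sigma,\sigma',y,y'$, where
\[
\Theta_k=w_\sigma(\sigma',y')w_k(\sigma,y)-w_\sigma(\sigma,y)w_k(\sigma',y').
\]
It is nonnegative because $\Phi$ is convex. For the second line, since $d-1\geq4$, we have in the sense of distributions
\[
\Delta|y|=(d-2)|y|^{-1},\qquad-\Delta^2|y|=(d-2)(d-4)|y|^{-3}.
\]

The integral in $s$ of the third line is $O(\EE^2)$. For its first two terms this follows from \eqref{errs} and \eqref{flux}. For the last term we also use Hardy's inequality in $y$, which gives
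\[
\int\sup_{y'}\int\frac{|\tilde e(s,y)|}{|y-y'|}\,dy\,ds\lesssim\iint\|\nabla_yw\|_{L^2_y}\|F\|_{L^2_y}\,dx_1\,dt\lesssim\EE.
\]
We conclude that
\begin{equation}\label{im}
\iiint\rho(s,y')\Big[\frac{\mu(s,y)}{|y-y'|^3}+\frac{\Pi(s,y)}{|y-y'|}\Big]\,dy\,dy'\,ds\lesssim\EE^2.
\end{equation}

{\it Step 5: the $L^4$ bound.} Let $g$ be the convolution of $w$ in $y$ with $\varphi_K=K^{d-1}\varphi(K\cdot)$, where the Schwartz function $\varphi$ is chosen so that $g_K=w_K$. For fixed $(s,y)$,
\[
\int|g(\sigma+h)-g(\sigma)|^4d\sigma\leq4|h|\,\|g_\sigma\|_{L^2_\sigma}^2\|g\|_{L^2_\sigma}^2\lesssim|h|\,(|\varphi_K|*\rho)(|\varphi_K|*\mu).
\]
Moreover $\int|\varphi_K(z-y)\varphi_K(z-y')|\,dz\lesssim K^{d-4}|y-y'|^{-3}$. Integrate in $(s,y)$, apply $P_K$, and use \eqref{im}. With $\mathbf e_1,\dots,\mathbf e_d$ the standard basis of $\R^d$, this gives
\[
\|w_K(\cdot+X)-w_K\|_{L^4_{t,x}}^4\lesssim|X|K^{d-4}\EE^2
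\]
for $X$ parallel to $(1,-\mathbf e_1)$. The same argument applies to each direction $(1,\pm\mathbf e_i)$. These span $\R^{1+d}$, so the bound holds for all $X$. Finally, $w_K$ is the spatial convolution of itself with a Schwartz kernel of mean zero at scale $K^{-1}$. Hence $\|w_K\|_{L^4_{t,x}}^4\lesssim K^{d-5}\EE^2$.

{\it Step 6: the $\MM$ bound.} Put $m=\chi^{1/2}w^2|w_\sigma|$ and $\bar m=\int m\,d\sigma\lesssim(\rho\Pi)^{1/2}$. For each $h\neq0$ the kernel $(h^2+|y|^2)^{-1}$ is positive definite in $y$, and its integral in $h$ is $\pi/|y|$. The Cauchy--Schwarz inequality for these kernels yields
\begin{align*}
\|m\|_\MM^2&\lesssim\iiiint\frac{\bar m(s,y)\bar m(s+h,y')}{h^2+|y-y'|^2}\,dy\,dy'\,ds\,dh\\
&\lesssim\iiint\frac{\bar m(s,y)\bar m(s,y')}{|y-y'|}\,dy\,dy'\,ds\lesssim\EE^2.
\end{align*}
The last step uses \eqref{im} and $\bar m(y)\bar m(y')\lesssim\rho(y')\Pi(y)+\rho(y)\Pi(y')$. Summing over the directions $(1,\pm\mathbf e_i)$ and letting $\chi\to1_J$, we obtain $\|1_Jw^2|\nabla w|\|_\MM\lesssim\EE$ for the original $w$.

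Let $k_K$ be the kernel of $P_{\leq K}$. Since $\int k_K=1$ and $|a-b|^3\leq4|a^3-b^3|$,
\begin{align*}
|w_{>K}(t,x)|^3&\lesssim\int|k_K(z)|\,|w(t,x)^3-w(t,x-z)^3|\,dz\\
&\lesssim\int\!\!\int_0^1|z|\,|k_K(z)|\,(w^2|\nabla w|)(t,x-\lambda z)\,d\lambda\,dz.
\end{align*}
Minkowski's inequality in $\MM$ completes the proof.
\end{proof}

\section{Frequency localized Morawetz estimate}\label{sec_mor}

We now apply Proposition \ref{prop_im} with $v$ the evolution of the low frequencies of $u$. Put $\kappa=\frac1{4(d+1)}$.

\begin{lemma}\label{lem_split}
There is $\eps_2>0$ with the following property. Let $u$ be a solution on a compact interval $J\ni t_1$, and let $f$ be the free wave with $\vec f(t_1)=\vec u(t_1)$. Suppose that for some $N$, some $B\geq1$ and some $0<\eta\leq\eps_2B^{-2(d+1)}$,
\begin{gather}
c_M(u,t_1)\leq B\max\{M/N,N/M\}^\kappa\quad\text{for all }M,\label{sp1}\\
\sum_{M\leq2N}W_M(f;J)^2\leq\eta^2.\label{sp2}
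\end{gather}
Then $u=v+w$ on $J$, where for all $M$ and all $t\in J$,
\[
Z_M(v;J)\lesssim\eta,\qquad c_M(v,t)\lesssim c_M(u,t_1)+\eta,\qquad[w]_J\lesssim B^4N^{4-d}.
\]
\end{lemma}

\begin{proof}
By scaling we take $N=1$, and we write $M_*=\max\{M,M^{-1}\}$. Let $v$ be the solution with $\vec v(t_1)=P_{\leq1}\vec u(t_1)$. By Lemma \ref{lem_small} it exists on $J$, and
\begin{equation}\label{vb}
\|v\|_{L^2_tL^{2d}_x}\lesssim\eta,\quad W_M(v)\lesssim\eta\min\{1,M^{-d}\},\quad S_M(v)\lesssim c_M(u,t_1)+\eta\lesssim BM_*^\kappa.
\end{equation}
This proves the claims about $v$.

To estimate $w=u-v$ we may assume that $u$ and $v$ are Schwartz solutions. Indeed, Schwartz data close to $\vec u(t_1)$ in $\HH$ satisfy \eqref{sp1} and \eqref{sp2} with $2B$ and $2\eta$. The bound for $[w]_J$ then passes to the limit by continuous dependence and Fatou's lemma.

Let $\EE$ be the quantity in Proposition \ref{prop_im} for a subinterval $J'\ni t_1$. All norms below are taken over $J'$. Since $\vec w(t_1)=P_{>1}\vec u(t_1)$, \eqref{sp1} and Bernstein's inequality give
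\[
\|\partial w(t_1)\|_2+\|w(t_1)\|_4\lesssim B\sum_{M>1}\big(M^{\frac{4-d}2}+M^{\frac{4-d}4}\big)M^\kappa\lesssim B.
\]
Thus $E(\vec w(t_1))\lesssim B^4$. By the Sobolev inequality and Proposition \ref{prop_im},
\[
\|wv^2\|_{L^1_tL^2_x}\leq\|w\|_{L^\infty_tL^{2d/(d-2)}_x}\|v\|_{L^2_tL^{2d}_x}^2\lesssim\eta^2\EE^{1/2}.
\]

It remains to estimate the last term of $\EE$. Proposition \ref{prop_im} and Bernstein's inequality give
\[
\|w_{\leq K}\|_{L^4_tL^{9/2}_x}\lesssim K^{\frac{d-5}4+\frac d{36}}\EE^{1/2}.
\]
For $L\geq1$ we have $|w|^3\lesssim|w_{>LM}|^3+|w_{\leq LM}|^3$. We treat the first term by Lemma \ref{lem_M} and the $\MM$ bound of Proposition \ref{prop_im}. For the second we place $\partial v_M$ in $L^4_tL^3_x$. The result is
\[
\iint|w|^3|\partial v_M|\lesssim L^{-1}S_M(v)\,\EE+L^dM^{\frac{d-4}2}W_M(v)\,\EE^{3/2}.
\]
By \eqref{vb}, $M^{(d-4)/2}W_M(v)\lesssim\eta M_*^{-1/2}$. Choose $L\sim\eta^{-1/(d+1)}M_*^{2\kappa}$, so that $L^d\eta M_*^{-1/2}\sim L^{-1}$, and sum over $M$. Altogether,
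\[
\EE\lesssim B^4+\eta^4\EE+\eta^{\frac1{d+1}}(B+\EE^{1/2})\EE.
\]
Here $\eta^{1/(d+1)}\leq\eps_2^{1/(d+1)}B^{-2}$. The quantity $\EE$ depends continuously on $J'$ and is $O(B^4)$ for $J'=\{t_1\}$. If $\eps_2$ is small, a continuity argument gives $\EE\lesssim B^4$ for $J'=J$.
\end{proof}

\section{Frequency localized Strichartz estimate}\label{sec_str}

The aim of this section is to find a time from which the free evolution of $u$ has small Strichartz norm at every frequency. We fix
\[
\gamma=\frac1{8d+2},\qquad\delta=\frac{\theta\gamma}{1000(d+1)}.
\]
When $T=\infty$, an interval $[a,T]$ is understood to be $[a,\infty)$.

\begin{proposition}\label{prop_key}
There are $\eps_3>0$ and $\Lambda_1\geq2$ with the following property. Let $\Lambda\geq\Lambda_1$, $t_0\leq0$ and $1\leq T\leq\infty$. Let $u$ be a solution on $[t_0,1]$, and let $\ell$ be the free wave with $\vec\ell(t_0)=\vec u(t_0)$. Assume that, for all $N$,
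\begin{enumerate}
\item[(a)] $c_N(u,t)\leq\omega_N:=\max\{N,\Lambda\}^\delta$ for $t\in[t_0,1]$;
\item[(b)] $W_N(\ell;[0,T])\leq\eps_3$;
\item[(c)] $u=v+w$ on $[0,1]$, where $[w]_{[0,1]}\leq\Lambda^{4-d}$, $Z_N(v;[0,1])\leq1$, and
\[
\min\{1,(NT)^{1/4}\}\,c_N(v,t)\leq\eps_3\quad\text{for }t\in[0,1].
\]
\end{enumerate}
Then there is $\tau\in[0,1]$ such that the free wave $f^\tau$ with data $\vec u(\tau)$ at time $\tau$ satisfies $\sup_NW_N(f^\tau;[\tau,T])\leq\eps_1$. Consequently $u$ extends to $[t_0,T]$, and
\begin{equation}\label{concl}
\|u\|_{L^{d+1}_{t,x}([\tau,T]\times\R^d)}\lesssim\|\vec u(\tau)\|_\HH.
\end{equation}
\end{proposition}

We first introduce a quantity which controls $f^\tau-\ell$. Let $r=d+\frac14$ and $\frac1p=\frac12+\frac2r$. Then
\[
1-\frac dr=2\gamma,\qquad(d-1)\Big(\frac1p-\frac12\Big)\geq\frac{32}{21}\geq\frac32+\gamma.
\]
Define
\[
g_N(s)=N^{\frac dp-3}\|P_N(u^3)(s)\|_{L^p_x},\qquad h_N(\tau)=\int_{t_0}^\tau N\langle N(\tau-s)\rangle^{-1-\gamma}g_N(s)\,ds.
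\]
The Duhamel formula and \eqref{disp} give, for $t\geq\tau$,
\[
\|\partial P_N(f^\tau-\ell)(t)\|_{L^\infty_x}\lesssim\int_{t_0}^\tau N^3\langle N(t-s)\rangle^{-\frac32-\gamma}g_N(s)\,ds.
\]
By Minkowski's inequality in $L^2_t$,
\begin{equation}\label{Zh}
Z_N(f^\tau-\ell;[\tau,\infty))\lesssim h_N(\tau).
\end{equation}

\begin{lemma}\label{lem_avg}
Assume (a). Then $g_N\lesssim\omega_N^3$, so that $h_N$ is continuous. Suppose also that $u=v+w$ on an interval $J\subset[0,1]$ of length at most $R$, with $\sup_MZ_M(v;J)\leq1$. Then, for $NR\geq1$,
\[
\frac1R\int_Jh_N\,dt\lesssim\omega_N^2\Big(\omega_N+\big(N^{d-4}[w]_J\big)^{1/2}\Big)(NR)^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Put $b_K(t)=K^{-1}\|u_K(t)\|_\infty$, so that $b_K\lesssim\omega_K$. Interpolating between $L^2$ and $L^\infty$ and using $r\geq4$, we get $\|u_K\|_r\lesssim K^{2\gamma}(\omega_Kb_K)^{1/2}$. By the Cauchy--Schwarz inequality,
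\[
\|u_{\leq M}\|_r^2\lesssim M^{4\gamma}\omega_M\sum_{K\leq M}(K/M)^{2\gamma}b_K.
\]
Insert this and $\|u_M\|_2\lesssim M^{-s_c}\omega_M$ into \eqref{tele}. Since $\frac dp-3=s_c-4\gamma$ and $4\gamma+2\delta\leq\frac12$, we obtain
\begin{align}
g_N&\lesssim\sum_{M\geq N/8}\Big(\frac NM\Big)^{s_c-4\gamma}\omega_M^2\sum_{K\leq M}\Big(\frac KM\Big)^{2\gamma}b_K\nonumber\\
&\lesssim\omega_N^2\Big[\sum_{K\leq N}\Big(\frac KN\Big)^{2\gamma}b_K+\sum_{K>N}\Big(\frac NK\Big)^{\frac{d-3}2}b_K\Big].\label{gb}
\end{align}
In particular $g_N\lesssim\omega_N^3$.

Next, the decomposition $u=v+w$ and the inequalities of H\"older and Bernstein give
\[
\frac1R\int_Jb_K\,dt\lesssim(KR)^{-1/2}+\big(K^{d-4}[w]_J\big)^{1/2}(KR)^{-1/4}.
\]
Write $D=\omega_N+(N^{d-4}[w]_J)^{1/2}$. For $K\leq N$ the left side is $O(D(KR)^{-\gamma})$; when $KR<1$ this follows instead from $b_K\lesssim\omega_N$. For $K>N$ it is $O(D(K/N)^{(d-4)/2}(NR)^{-\gamma})$. Hence \eqref{gb} yields
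\[
\int_Jg_N\,dt\lesssim R\,\omega_N^2D(NR)^{-\gamma}.
\]
Finally, splitting the integral which defines $h_N$ at $a=\inf J$, we have
\[
\int_Jh_N\,dt\lesssim\int_Jg_N\,dt+\omega_N^3\int_J\langle N(t-a)\rangle^{-\gamma}dt\lesssim R\,\omega_N^2D(NR)^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
For $N\geq\Lambda$ consider the decreasing family of compact sets
\[
\Omega_N=\{t\in[0,1]:h_M(t)\leq M^{-\gamma/4}\text{ whenever }\Lambda^{1/10}\leq M\leq N\}.
\]
We show that their intersection is not empty. By (c), Lemma \ref{lem_avg} with $R=1$, and Chebyshev's inequality,
\begin{equation}\label{base}
|[0,1]\setminus\Omega_\Lambda|\lesssim\Lambda^{3\delta}\sum_{M\geq\Lambda^{1/10}}M^{-3\gamma/4}\lesssim\Lambda^{-\gamma/20}.
\end{equation}
We claim that
\begin{equation}\label{step}
|\Omega_N\setminus\Omega_{2N}|\lesssim N^{-\gamma/8}\qquad\text{for }N\geq\Lambda.
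\end{equation}

Put $R=N^{-1/2}$, and divide $[0,1]$ into $\lceil R^{-1}\rceil$ closed intervals of equal length. Call such an interval $J$ {\it exceptional} if $Z_M(\ell;J)>N^{-1/10}$ for some $M\in[N^{1/10},N]$. For each of these $M$, (a) and \eqref{str} give $\sum_JZ_M(\ell;J)^2\lesssim N^{2\delta}$. The exceptional intervals therefore have total length $O(RN^{1/5+2\delta}\log N)=O(N^{-1/4})$.

Let $J$ be one of the other intervals, and suppose that it meets $\Omega_N$. Put $t_1=\min(J\cap\Omega_N)$ and $J'=J\cap[t_1,1]$. If $N^{1/10}\leq M\leq N$, then \eqref{Zh} gives
\[
Z_M(f^{t_1};J')\lesssim N^{-1/10}+M^{-\gamma/4}\lesssim N^{-\gamma/40}.
\]
Using \eqref{interp} for these $M$, and \eqref{short} for $M<N^{1/10}$, we get
\[
\sum_{M\leq N}W_M(f^{t_1};J')^2\lesssim N^{2\delta-\theta\gamma/20}\log N+N^{2\delta-1/5}.
\]
If $\Lambda_1$ is large, Lemma \ref{lem_split} therefore applies on $J'$, with $N/2$ in place of $N$ and with
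\[
B=N^\delta,\qquad\eta=N^{-\theta\gamma/100}.
\]
Condition \eqref{sp1} follows from (a). We obtain a new decomposition $u=v'+w'$ on $J'$, with $\sup_MZ_M(v';J')\leq1$ and $N^{d-4}[w']_{J'}\lesssim N^{4\delta}$. Lemma \ref{lem_avg} now gives
\[
\int_{J'}h_{2N}\,dt\lesssim RN^{4\delta-\gamma/2}.
\]
By Chebyshev's inequality, $|J\cap(\Omega_N\setminus\Omega_{2N})|\lesssim RN^{4\delta-\gamma/4}$. Summing over $J$ proves \eqref{step}.

If $\Lambda_1$ is large, \eqref{base} and \eqref{step} show that there is $\tau\in\bigcap_N\Omega_N$. For $M\geq\Lambda^{1/10}$ we have $c_M(f^\tau-\ell)\leq2\omega_M\leq2M^{10\delta}$. Hence (b), \eqref{interp} and \eqref{Zh} give
\[
W_M(f^\tau;[\tau,T])\lesssim\eps_3+M^{10\delta-\theta\gamma/4}.
\]
For $M<\Lambda^{1/10}$, (c) and \eqref{short} give
\[
W_M(f^\tau;[\tau,T])\lesssim\eps_3+c_M(w,\tau)\leq\eps_3+(M/\Lambda)^{(d-4)/2}.
\]
In both cases the left side is at most $\eps_1$ if $\eps_3$ is small and $\Lambda_1$ is large. The remaining assertions follow from Lemma \ref{lem_small} and uniqueness.
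\end{proof}

\section{Finite time blow-up solutions}\label{sec_fin}

We first show that a solution can be continued past any time at which it is small on a long enough range of frequencies.

\begin{lemma}\label{lem_gap}
There are $\eps_0>0$ and $\Lambda_0\geq2$, depending only on $d$, with the following property. Let $u$ be a solution on $[t_0,t_*]$, and let $\ell$ be the free wave with $\vec\ell(t_0)=\vec u(t_0)$. Let $\Lambda\geq\Lambda_0$, let $R\leq t_*-t_0$ be dyadic, and let $T\in[t_*,t_*+R]$. Suppose that
\begin{gather}
c_N(u,t)\leq\max\{NR,\Lambda\}^\delta\quad\text{for all $N$ and all }t\in[t_0,t_*],\label{g1}\\
\sup_NW_N(\ell;[t_*-R,T])\leq\eps_0,\label{g2}\\
\sum_{\Lambda^{-1}\leq NR\leq\Lambda^2}c_N(u,t_*)^2\leq\eps_0^2.\label{g3}
\end{gather}
Then $u$ extends to $[t_0,T]$, and \eqref{concl} holds for some $\tau\in[t_*-R,t_*]$.
\end{lemma}

\begin{proof}
By scaling and translation we take $R=t_*=1$, so that $T\leq2$. Conditions (a) and (b) of Proposition \ref{prop_key} hold if $\eps_0\leq\eps_3$. To obtain (c), we apply Lemma \ref{lem_split} on $[0,1]$ with $t_1=1$, $B=1$ and $N=K_0\Lambda$. Here $K_0=K_0(d)$ is large, and we require $\Lambda_0\geq4K_0^2$.

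For $\Lambda^{-1}\leq M\leq\Lambda^2$, condition \eqref{sp1} follows from \eqref{g3}. For the other $M$ it follows from \eqref{g1} and $\delta\leq\kappa/4$. Indeed, $N/M\geq\Lambda$ if $M<\Lambda^{-1}$, and $M/N\geq M^{1/4}$ if $M>\Lambda^2$. By \eqref{short}, the sum in \eqref{sp2} is $O(\eps_0^2+\Lambda^{2\delta-1/2})$. We may thus take $\eta=C\eps_0$, provided that $\eps_0$ is small and $\Lambda_0$ is large.

The resulting decomposition satisfies $[w]_{[0,1]}\leq C(K_0\Lambda)^{4-d}\leq\Lambda^{4-d}$ and $Z_M(v)\lesssim\eps_0$. For $M\leq\Lambda^2$ we have
\[
\min\{1,M^{1/4}\}\,c_M(v,t)\lesssim\eps_0+\Lambda^{\delta-1/4}\lesssim\eps_0.
\]
For $M>\Lambda^2$, recall that $\vec v(1)=P_{\leq N}\vec u(1)$. Thus $c_M(v,1)=0$, and Lemma \ref{lem_small} gives $c_M(v,t)\lesssim\eps_0$. This proves (c) when $\eps_0$ is small.
\end{proof}

Suppose now that $T_+<\infty$, and take $t_0=0$. By Remark \ref{rem_div} there is $n_0$ such that, whenever $n\geq n_0$ and $0<T_+-t<R=2^{-n}$, we have $R\leq t$ and \eqref{g2} holds with $t_*=t$ and $T=t+R$. Since $T>T_+$, the conclusion of Lemma \ref{lem_gap} is false. Consequently
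\begin{equation}\label{window}
\sum_{|k-n|\leq2\log_2\Lambda}c_{2^k}(u,t)^2>\eps_0^2\qquad\text{if }n_0\leq n<n(t):=\log_2\frac1{T_+-t},
\end{equation}
for every $\Lambda\geq\Lambda_0$ such that \eqref{g1} holds on $[0,t]$ with $R=2^{-n}$.

\begin{theorem}\label{thm_fin}
If \eqref{hyp} holds, then $T_+=\infty$.
\end{theorem}

\begin{proof}
Suppose that $T_+<\infty$. Choose $\Lambda_n$ with $n^{1/\delta}\leq\Lambda_n<2n^{1/\delta}$, and put $X=\max\{2^{-n}N,\Lambda_n\}$. By \eqref{hyp},
\[
c_N(u,t)^2\lesssim_u\log(e+N)\leq n+\log(e+X)\lesssim X^\delta.
\]
After increasing $n_0$, this implies \eqref{g1} with $R=2^{-n}$ and $\Lambda=\Lambda_n\geq\Lambda_0$, for all $n\geq n_0$.

Divide \eqref{window} by $n\log n$ and sum in $n$. If $n_0$ is large, a given $k$ occurs for $O(\log k)$ values of $n$, all of them comparable to $k$. Therefore
\[
\eps_0^2\sum_{n_0\leq n<n(t)}\frac1{n\log n}\lesssim\sum_{k\geq1}\frac{c_{2^k}(u,t)^2}k\lesssim_u1.
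\]
The left side diverges as $t\to T_+$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quant}(ii)]
Given $t$, choose $\Lambda\geq\Lambda_0$ with $\log\Lambda\lesssim\log A(t)$ such that $c_N(u,s)\leq\Lambda^\delta$ for all $N$ and all $s\in[0,t]$. Summing \eqref{window} over $n$ gives
\[
n(t)-n_0\lesssim\|\vec u(t)\|_\HH^2\log A(t).
\]
This is the first inequality. It implies the second if $A(t)\leq|\log(T_+-t)|$, and otherwise the second is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quant}(i)]
We may assume that $I=[t_0,t_1]$ is compact. Choose $\Lambda\geq\Lambda_0$ with $\log\Lambda\lesssim\log A$ such that $c_N(u,t)\leq\Lambda^\delta$ on $I$. Let $\ell^0$ and $\ell^1$ be the free waves which have the same data as $u$ at $t_0$ and $t_1$, respectively. By Remark \ref{rem_div}, $I$ is a union of $O(A^4)$ intervals $[a,b]$ on which $\sup_NW_N(\ell^i)\leq\eps_0$ for $i=0,1$.

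Fix such an interval and a dyadic $R_0\in(\frac{b-a}4,\frac{b-a}2]$. Let $t_*\in[\frac{a+b}2,b]$. For $R=R_0\Lambda^{-4j}$, $j=0,1,\dots$, the ranges of summation in \eqref{g3} are disjoint. Hence \eqref{g3} holds for some $j\lesssim A^2$. Lemma \ref{lem_gap} shows that the $L^{d+1}_{t,x}$ norm of $u$ on $[t_*,\min\{b,t_*+R\}]$ is $O(A)$.

The right half of $[a,b]$ is covered by at most $\Lambda^{CA^2}$ such intervals. The left half is treated in the same way after reversing time, with $\ell^1$ in place of $\ell^0$. Altogether,
\[
\|u\|_{L^{d+1}_{t,x}(I\times\R^d)}\lesssim A^5\Lambda^{CA^2}\leq\exp(C'A^2\log A).\qedhere
\]
\end{proof}

\section{Infinite time blow-up solutions}\label{sec_inf}

For large times no pigeonholing is needed, because the data are already small at low frequencies.

\begin{proof}[Proof of Theorem \ref{thm_quant}(iii)]
Choose $N_1\leq1$ with $\sum_{M\leq N_1}c_M(u,0)^2\leq\eps_0^2$. Then choose $N\leq N_1/4$ with $(N_1/N)^\kappa\geq\sup_Mc_M(u,0)$. Lemma \ref{lem_split} applies on $[0,R]$ with $t_1=0$, $B=1$ and $\eta=C\eps_0$. It gives $u=v+w$, where
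\[
Z_M(v)+c_M(v,t)\lesssim\eps_0\quad\text{for all }M,\qquad[w]_{[0,R]}\lesssim N^{4-d}.
\]
For $M>N_1$ we have used that $c_M(v,0)=0$, as in the proof of Lemma \ref{lem_gap}.

Take a dyadic $R_1\in(R/4,R/2]$, and put $\Lambda=NR_1/K_0$ with $K_0=K_0(d)$ large. Rescale and translate so that $[R_1,2R_1]$ becomes $[0,1]$. We check the hypotheses of Proposition \ref{prop_key} with $t_0=-1$ and $T=\infty$.

If $R_u$ is large, then $\Lambda\geq\Lambda_1$, and (b) holds by Remark \ref{rem_div}. The rescaling multiplies $[w]$ by $R_1^{4-d}$, so (c) holds. In the original variables, (a) asks that
\[
c_M(u,t)\leq R_1^\delta\max\{M,N/K_0\}^\delta\qquad\text{for }0\leq t\leq2R_1.
\]
The hypothesis gives $c_M(u,t)\lesssim c_uR^\delta\max\{M,1\}^\delta$, which is enough if $c_u$ is small in terms of $N$. Proposition \ref{prop_key} now shows that $T_+=\infty$ and $u\in L^{d+1}_{t,x}([0,\infty)\times\R^d)$. Hence $u$ scatters.
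\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_fin}, $T_+=\infty$. By \eqref{hyp}, $\langle\nabla\rangle^{-\delta}\vec u(t)$ is bounded in $\HH$ on $[0,\infty)$. Theorem \ref{thm_quant}(iii) therefore applies for all large $R$.
\end{proof}

\begin{remark}\label{rem_besov}
We have used \eqref{hyp} only to bound $\sup_{N\leq1}c_N$ and $\sum_{k\geq1}k^{-1}c_{2^k}^2$ uniformly in time. By H\"older's inequality, Theorem \ref{thm_main} therefore also holds for solutions which are bounded in $\dot B^{s_c}_{2,q}\times\dot B^{s_c-1}_{2,q}$ for some $q<\infty$. The bound \eqref{env} below shows that this fails for $q=\infty$ when $d=9$.
\end{remark}

\section{Optimality of the exponent}\label{sec_sharp}

Let $d=9$. In this section constants may depend on the solution being constructed. We use the following result, whose proof is computer-assisted.

\begin{theorem}[{\cite[Theorem 1.1(i)]{CIP}}]
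There are $\omega>0$, $\rho_*>1$ and a nonzero real-analytic function $W^*$ on $\R\times(-\rho_*,\rho_*)$, which is $2\pi$-periodic in the first variable and even in the second, such that
\[
U(t,x)=\frac1{1-t}\,W^*\Big(\omega\log\frac1{1-t},\frac{|x|}{1-t}\Big)
\]
is a smooth solution of $\Box U+U^3=0$ on $\{0\leq t<1,\ |x|\leq1-t\}\subset\R^{1+9}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
By analyticity, $U$ solves the equation on $\{|x|<\rho_*(1-t)\}$. We first extend it to the whole exterior of the cone. Put
\[
|x|=e^\zeta\cosh\beta,\qquad1-t=e^\zeta\sinh\beta,\qquad U=e^{-\zeta}V(\beta,\zeta).
\]
The radial equation becomes
\[
V_{\beta\beta}-V_{\zeta\zeta}+8\tanh\beta\,V_\beta-6V_\zeta+7V+V^3=0.
\]
For large $\beta$ the function $V$ is already defined, smooth, and $2\pi/\omega$-periodic in $\zeta$. We are thus solving a defocusing wave equation on a circle, with $\beta$ as time. Its energy grows at most exponentially in either direction and controls $\|V\|_{L^\infty_\zeta}$. Hence $V$ extends smoothly to all $\beta\in\R$.

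This extends $U$ to a smooth solution on $\{t\leq1\}\setminus\{(1,0)\}$. It is invariant under the scaling by $e^{2\pi/\omega}$ about $(1,0)$, and so
\begin{equation}\label{symb}
|\partial^kU(t,x)|\lesssim_k(1-t+|x|)^{-1-k}\qquad\text{for }t<1.
\end{equation}

Let $u$ be the solution whose data are $\vec U(0)$ multiplied by a radial cutoff in $C_c^\infty$ which equals $1$ for $|x|\leq4$. For $0\leq t<\min\{T_+,1\}$, finite speed of propagation gives $u=U$ on $\{|x|\leq4-t\}$. Let $\psi$ be smooth, with $\psi=0$ for $|x|\leq1$ and $\psi=1$ for $|x|\geq2$. Conservation of energy and the radial Sobolev inequality show that $\psi u$ is uniformly bounded. The function $\Box(\psi u)+(\psi u)^3$ is supported in $\{1\leq|x|\leq2\}$, where $u=U$, so all its derivatives are bounded. The standard energy estimates then bound $\psi\vec u$ in every $H^k\times H^{k-1}$, uniformly in $t$.

Since $u=\psi u+(1-\psi)U$, it follows that $T_+\geq1$. As $U$ is unbounded near $(1,0)$, persistence of regularity forces $T_+=1$.

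Finally, split $\partial[(1-\psi)U(t)]$ smoothly into pieces on which $1-t+|x|\sim\lambda$, with $\lambda$ dyadic. By \eqref{symb} and integration by parts, its Fourier transform is bounded by a multiple of
\[
\sum_{\lambda\gtrsim1-t}\lambda^7\langle\lambda\xi\rangle^{-8}\lesssim|\xi|^{-7}\langle(1-t)\xi\rangle^{-1}.
\]
Using the energy for $N\leq1$, we conclude that
\begin{equation}\label{env}
c_N(u,t)\lesssim\min\Big\{N,\ 1,\ \frac1{N(1-t)}\Big\}\qquad\text{for }0\leq t<1.
\end{equation}
Both assertions follow by summing the squares of these bounds, the first because $\sum_{k\geq1}k^{-2\alpha}<\infty$ for $\alpha>\frac12$.
\end{proof}

\end{document}
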